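\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\UU}{\mathbf{U}}
\newcommand{\ZZ}{\mathsf{Z}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\QQ}{\mathsf{Q}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\fraksl}{\mathfrak{sl}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}
\renewcommand{\labelenumi}{(\alph{enumi})}

\begin{document}
\title[Centralizer algebras of an arbitrary module]
{The centralizer algebras of an arbitrary module\\ and their presentations}
\author{Claude}
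\date{Autonomous unpublished manuscript}

\begin{abstract}\noindent
Let $V$ be any finite direct sum of Weyl modules for a quantum group of
finite type. We find an integer $N$, independent of $k$, such that the
following holds over every commutative ring in which the quantum
factorial $[N]!$ is invertible. The tensor space $V^{\otimes k}$
satisfies Schur--Weyl duality, and its centralizer algebra is
quasi-hereditary. Like the Temperley--Lieb algebra, the centralizer is
presented by the translates of finitely many generators and relations,
together with the commutation of distant generators. The results cover
all but finitely many roots of unity, and reductive groups in all but
finitely many characteristics.
\end{abstract}
\maketitle

\section*{Introduction}\noindent
The Temperley--Lieb algebra is the model example of a centralizer
algebra. It acts on the $k$th tensor power of the natural
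$\UU_q(\fraksl_2)$-module, and each of the two actions generates the
centralizer of the other. It has one generator for each pair of adjacent
tensor factors. Distant generators commute, and the remaining relations
involve at most three factors. Thus a finite amount of data describes the
whole tower of algebras, and the description remains valid at roots of
unity and in positive characteristic.

Benkart and Halverson \cite{BH} added a trivial summand to the natural
module and obtained the Motzkin algebra, for which a presentation is given
in \cite{HLP}. Doty and Giaquinto \cite{DG} showed that replacing
$\fraksl_2$ by $\gl_2$ produces a smaller centralizer, the partial
Temperley--Lieb algebra. They found its generators and cell modules and
proved Schur--Weyl duality for it. Other modules have been treated one
family at a time: natural modules \cite{Jimbo,DPS,DH}, strongly
multiplicity free modules \cite{LZ1}, the three-dimensional
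$\UU_q(\fraksl_2)$-module \cite{LZ2}, spin modules \cite{Wenzl}, and
fundamental modules in rank two and in type A \cite{Kup,CKM,Elias}.

Two general results are known outside the semisimple case. The
endomorphism algebra of a tilting module is cellular \cite{ALZ,AST}. A
faithful tilting module over a quasi-hereditary algebra with duality has
the double centralizer property \cite{HX}; see also \cite{KSX}. To apply
the second result to $V^{\otimes k}$, one must first know that the image of
the quantum group is quasi-hereditary. This is usually proved by showing
that the highest weights in $V^{\otimes k}$ form a saturated set, which
already fails for the tensor square of the module $S^2(\C^3)$ for $\gl_3$.
Neither result provides generators or relations.

Here we treat all modules and all Lie types together. Let $\UU$ be
Lusztig's quantum group over a commutative ring $\Bbbk$, with parameter
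$q$. Let $V$ be any finite direct sum of Weyl modules, and put
\[
\ZZ_k := \End_\UU(V^{\otimes k}).
\]
Let $\Lambda_k$ be the $k$th level of the generic Bratteli diagram, that is,
the set of highest weights occurring in $V^{\otimes k}$ for generic $q$.
Theorem~\ref{t:N} gives an integer $N$ depending only on the highest weights
of $V$. If $[N]!$ is invertible in $\Bbbk$, we obtain the following for
\emph{all} $k$.
\begin{enumerate}\renewcommand{\labelenumi}{(\roman{enumi})}
\item Over a field, the indecomposable summands of $V^{\otimes k}$ are
exactly the tilting modules $T(\lambda)$ with $\lambda\in\Lambda_k$
(Corollary~\ref{c:summands}).

\item The algebra $\ZZ_k$ is split quasi-hereditary, with cell modules
indexed by $\Lambda_k$ (Theorem~\ref{t:qh}).

\item Schur--Weyl duality holds: $\UU\to\End_{\ZZ_k}(V^{\otimes k})$ is
surjective, and its image is free of the generic rank
(Theorem~\ref{t:SWD}).

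\item There is an integer $m$, independent of $k$, $\Bbbk$ and $q$, such
that $\ZZ_k$ is generated by the operators on at most $m$ adjacent factors.
The relations on at most $m$ adjacent factors, along with the commutation
of operators on disjoint intervals, are defining relations
(Theorem~\ref{t:presentation}).
\end{enumerate}
Part (iv) is a first and second fundamental theorem of invariant theory for
an arbitrary module. Taking $q=1$ gives all four statements for reductive
groups in characteristic $p>N$. The uniformity in $k$ is the main point,
since for fixed $p$, or a fixed root of unity, $V^{\otimes k}$ typically
ceases to be semisimple as $k$ grows.

The proofs rest on the fact that the vertices of the Bratteli diagram form
a finitely generated monoid. This takes the place of saturation, and it
reduces everything to a condition on finitely many tensor powers. We do not
find the best values of $N$ and $m$, and our relations are not written out
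as diagrams. Some restriction on $q$ is needed in (iii), even for simple
tilting modules; see \S\ref{s:examples}. Appendix~\ref{a:Weyl} contains
the simplicity criterion for Weyl modules from which $N$ is computed.

\section{Weyl modules and tilting modules}\label{s:Weyl}\noindent
This section collects the facts about quantum groups that we use.
Throughout, $\Bbbk$ is a nonzero commutative ring and $q$ is a unit of
$\Bbbk$. We write $[n]=q^{n-1}+q^{n-3}+\cdots+q^{1-n}$ and
$[n]!=[1][2]\cdots[n]$.

\subsection{Terminology}
Fix a root datum of finite type, with weight lattice $X$, dominant weights
$X^+$ and dominance order $\le$. Short roots have squared length $2$. Let
$\UU$ be the specialization at $v=q$ of the $\Z[v,v^{-1}]$-form of Lusztig's
modified quantized enveloping algebra \cite[Chaps.~23, 31]{Lusztig}. It has
weight idempotents $1_\lambda$, and the divided powers $E_i^{(n)}$,
$F_i^{(n)}$ act on its modules. Our $\UU$-modules are finite direct sums of
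weight spaces, each free of finite rank over $\Bbbk$.

For $\lambda\in X^+$, let $\Delta(\lambda)$ be the Weyl module, generated by
its highest weight vector $v_\lambda$. The anti-automorphism of
\cite[19.1.1]{Lusztig} defines a duality $M\mapsto M^\sharp$ that preserves
characters and satisfies $(M\otimes M')^\sharp=M^\sharp\otimes M'^\sharp$.
Put $\nabla(\lambda)=\Delta(\lambda)^\sharp$ and identify its
$\lambda$-weight space with $\Bbbk$. As $v_\lambda$ generates
$\Delta(\lambda)$,
\begin{equation}\label{e:top}
\text{a homomorphism $M\to\nabla(\lambda)$ is determined by its restriction
to $M_\lambda$.}
\end{equation}
A module is \emph{tilting} if it has both a $\Delta$-filtration and a
$\nabla$-filtration. The multiplicities in either filtration are determined
by the character.

\subsection{Filtrations}
The universal property of Weyl modules \cite[31.2]{Lusztig} shows that
$\Ext^1(\Delta(\lambda),M)=0$ if $M$ has no weight $>\lambda$. By duality,
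$\Ext^1(\Delta(\lambda),\nabla(\mu))=0$ for all $\lambda,\mu$. Also,
$\Hom(\Delta(\lambda),\nabla(\mu))$ is $\Bbbk$ if $\lambda=\mu$ and is zero
otherwise. Hence if $M$ has a $\Delta$-filtration and $M'$ has a
$\nabla$-filtration, then
\begin{equation}\label{e:Ext}
\Ext^1(M,M')=0,\qquad
\rank\Hom(M,M')=\textstyle\sum_\lambda(M:\Delta(\lambda))(M':\nabla(\lambda)).
\end{equation}
Here $\Hom(M,M')$ is free, and its formation commutes with base change.

Fix a translation invariant total order $\preceq$ on $X$ refining $\le$.
Write $M^{\succeq\lambda}$ (resp., $M^{\succ\lambda}$) for the submodule of
$M$ generated by the weight spaces of weight $\succeq\lambda$ (resp.,
$\succ\lambda$). A $\Delta$-filtration of $M$ can be reordered so that these
submodules are among its terms. Then $M^{\succeq\lambda}/M^{\succ\lambda}$ is
a direct sum of copies of $\Delta(\lambda)$. Dually, a module with a
$\nabla$-filtration has a submodule $M_{\preceq\lambda}$ filtered by the
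factors $\nabla(\mu)$ with $\mu\preceq\lambda$, the quotient being filtered
by the others.

\subsection{Tensor products}
We use Lusztig's based modules \cite[27.1, 27.3]{Lusztig}, which have the
following properties. Weyl modules with their canonical bases are based.
Tensor products of based modules are based, associatively. A submodule
spanned by part of the basis (a \emph{based submodule}) is based, and so is
the quotient. Tensoring a based submodule with a based module gives a based
submodule. If $\lambda$ is a maximal weight of a based module, its
$\lambda$-weight space generates a based submodule which is a direct sum of
copies of $\Delta(\lambda)$. In particular, based modules have
$\Delta$-filtrations. All of this holds over $\Z[v,v^{-1}]$ and specializes
to $\Bbbk$.

It follows that tensor products preserve $\Delta$-filtrations and
$\nabla$-filtrations. Dualizing the based inclusion
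$\Delta(\mu+\nu)\subset\Delta(\mu)\otimes\Delta(\nu)$ gives an exact sequence
\begin{equation}\label{e:Cartan}
0\to K(\mu,\nu)\to\nabla(\mu)\otimes\nabla(\nu)\to\nabla(\mu+\nu)\to0,
\end{equation}
in which $K(\mu,\nu)$ is filtered by modules $\nabla(\kappa)$ with
$\kappa<\mu+\nu$. The surjection is the \emph{Cartan product}. It is
associative by \eqref{e:top}.

The first lemma is an integral form of Kostant's argument that the
relations of the Cartan product are quadratic.

\begin{lem}\label{l:Plucker}
For $\gamma,\nu\in X^+$, Cartan products give an exact sequence
\[
K(\gamma,\gamma)\otimes\nabla(\nu)\to
\nabla(\gamma)\otimes\nabla(\gamma+\nu)\to\nabla(2\gamma+\nu)\to0 .
\]
The kernels of both maps have $\nabla$-filtrations.
\end{lem}

\begin{proof}
In $D=\Delta(\gamma)\otimes\Delta(\gamma)\otimes\Delta(\nu)$, consider the
based submodules
\[
A=\Delta(2\gamma)\otimes\Delta(\nu),\qquad
B=\Delta(\gamma)\otimes\Delta(\gamma+\nu).
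\]
Then $A\cap B$ and $A+B$ are based submodules too. We claim that
$A\cap B=\Delta(2\gamma+\nu)$. Both sides are spanned by subsets of the basis
that do not depend on $\Bbbk$, so we may take $\Bbbk=\C$ and $q=1$. Let
$\Omega_{ij}$ be the Casimir tensor of the semisimple part of the Lie
algebra, acting in positions $i,j$. On $A\cap B$ we have
$\Omega_{12}=(\gamma,\gamma)$ and $\Omega_{23}=(\gamma,\nu)$. Elements of $A$
are symmetric in the first two positions, so also
$\Omega_{13}=(\gamma,\nu)$. Thus the Casimir element acts on $A\cap B$ by its
value on $\Delta(2\gamma+\nu)$. Its value on every other constituent of $D$
is smaller, and the claim follows.

In $D^\sharp$, the annihilators of $A$ and $B$ are
$A^\perp=K(\gamma,\gamma)\otimes\nabla(\nu)$ and
$B^\perp=\nabla(\gamma)\otimes K(\gamma,\nu)$. By the claim, the sequence in
the lemma is
\[
A^\perp\to D^\sharp/B^\perp\to D^\sharp/(A^\perp+B^\perp)\to0,
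\]
which is exact. The first kernel is $A^\perp\cap B^\perp$, the dual of the
based module $D/(A+B)$. The second is $K(\gamma,\gamma+\nu)$.
\end{proof}

The second lemma is a version of the description of tensor product
multiplicities in \cite{PRV}. Let $W$ be a tilting module, $\kappa\in X^+$
and $\eta\in X$. Put
\[
M(\kappa,\eta)=\Hom(\Delta(\kappa)\otimes W,\nabla(\kappa+\eta)),
\]
with the convention that this is zero unless $\kappa+\eta$ is dominant.

\begin{lem}\label{l:PRV}
The map sending $f$ to the functional $y\mapsto f(v_\kappa\otimes y)$ embeds
$M(\kappa,\eta)$ in $(W_\eta)^*$. Under these embeddings,
$M(\kappa,\eta)\subseteq M(\gamma+\kappa,\eta)$ for all $\gamma\in X^+$, with
equality if the ranks agree.
\end{lem}

\begin{proof}
By the coproduct formula and induction on the weight of the first factor,
$\Delta(\kappa)\otimes W$ is spanned by $v_\kappa\otimes W$ and the images of
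the $F_i^{(n)}$, $n\ge1$. In $\nabla(\kappa+\eta)$ those images have no
component of weight $\kappa+\eta$. So injectivity follows from
\eqref{e:top}. Given $f$, the composite
\[
\Delta(\gamma+\kappa)\otimes W\to\Delta(\gamma)\otimes\Delta(\kappa)\otimes W
\to\nabla(\gamma)\otimes\nabla(\kappa+\eta)\to\nabla(\gamma+\kappa+\eta)
\]
has the same functional as $f$, which proves the inclusion. All of this is
compatible with base change, so the inclusion stays injective modulo each
maximal ideal of $\Bbbk$. If the ranks agree, it is therefore an
isomorphism.
\end{proof}

\section{The Bratteli monoid}\label{s:monoid}\noindent
Let $V\ne0$ be a module with a $\Delta$-filtration. Its \emph{Bratteli
monoid} is
\[
\Lambda=\{(\lambda,k)\in X^+\times\N \mid
(V^{\otimes k}:\Delta(\lambda))\ne0\}.
\]
It depends only on the character of $V$, and it is closed under addition
because $\Delta(\mu+\nu)$ occurs in $\Delta(\mu)\otimes\Delta(\nu)$. We
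abbreviate $(\lambda,k)$ to $\lambda$ and call $k=|\lambda|$ its
\emph{degree}. The set $\Lambda_k$ of elements of degree $k$ is finite and is
totally ordered by $\preceq$. The following is a standard application of
invariant theory.

\begin{lem}\label{l:fg}
The monoid $\Lambda$ is finitely generated.
\end{lem}

\begin{proof}
Let $G$ be the complex reductive group with the given root datum, and let
$V_\C$ be the $G$-module with the same character as $V$. The span
$A_k\subset\C[G]$ of the matrix coefficients of $V_\C^{\otimes k}$ is the sum
of the simple $G\times G$-submodules of $\C[G]$ indexed by $\Lambda_k$. The
graded algebra $A=\bigoplus_kA_k$ is generated by $A_1$. By the
Had\v{z}iev--Grosshans theorem \cite[Thm.~9.4]{Grosshans}, the invariants in
$A$ of a maximal unipotent subgroup of $G\times G$ form a finitely generated
algebra. This algebra is graded by $\Lambda$, with each component of
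dimension one. The degrees of a finite set of homogeneous generators
generate $\Lambda$.
\end{proof}

Let $\Gamma$ be the set of nonzero elements of $\Lambda$ that are not sums of
two nonzero elements. It is finite and generates $\Lambda$. Let $d$ be the
largest degree of an element of $\Gamma$.

For $\lambda\in\Lambda_k$, a \emph{$\lambda$-summand} is a tilting direct
summand of $V^{\otimes k}$ in which $\Delta(\lambda)$ occurs once and all other
factors $\Delta(\mu)$ have $\mu<\lambda$. We say that $V$ is \emph{split} if it
is tilting and a $\gamma$-summand exists for each of the finitely many
$\gamma\in\Gamma$. If $V$ is split then so is $V^\sharp$.

\begin{thm}\label{t:N}
\leavevmode
\begin{enumerate}
\item If $V$ is split, a $\lambda$-summand exists for every
$\lambda\in\Lambda$.
\item Let $V$ be a finite direct sum of Weyl modules. Let $N$ be a positive
integer with $N\ge3\langle\mu+\rho,\alpha^\vee\rangle$ for all positive roots
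$\alpha$ and all $\mu\in\Lambda$ of degree at most $d$. If $[N]!$ is
invertible in $\Bbbk$, then $V$ is split.
\end{enumerate}
\end{thm}

\begin{proof}
(a) The tensor product of a $\mu$-summand and a $\nu$-summand is a
$(\mu+\nu)$-summand.

(b) By Proposition~\ref{p:Weyl}, $\Delta(\mu)\cong\nabla(\mu)$ for all
$\mu\in\Lambda$ of degree at most $d$. In particular, $V$ is tilting. For
$k\le d$, the $\Delta$-filtration of $V^{\otimes k}$ splits by \eqref{e:Ext}.
So $\Delta(\gamma)$ is itself a $\gamma$-summand, for each $\gamma\in\Gamma$.
\end{proof}

Over a field, write $T(\lambda)$ for the indecomposable tilting module of
highest weight $\lambda$.

\begin{cor}\label{c:summands}
Suppose that $\Bbbk$ is a field.
\begin{enumerate}
\item A tilting module $V$ is split if and only if, for all $k$, the
indecomposable summands of $V^{\otimes k}$ are exactly the $T(\lambda)$ with
$\lambda\in\Lambda_k$.
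\item Given $\omega_1,\dots,\omega_s\in X^+$, there is an $N$ with the
following property. If $[N]!\ne0$ in $\Bbbk$, then $T(\lambda)$ is a summand of
$\Delta(\omega_{i_1})\otimes\cdots\otimes\Delta(\omega_{i_k})$ if and only if
$\Delta(\lambda)$ is a summand of that product for generic $q$. Here $k$ and
$i_1,\dots,i_k$ are arbitrary.
\end{enumerate}
\end{cor}

\begin{proof}
Part (a) follows from Theorem~\ref{t:N}(a). For (b), enlarge $X$ to
$X\times\Z^s$ by adding a central torus, and apply Theorem~\ref{t:N}(b) to
$V=\bigoplus_i\Delta(\omega_i,\varepsilon_i)$. The part of $V^{\otimes k}$ with
a given $\Z^s$-weight is the direct sum of the reorderings of one tensor
product. These are tilting modules with the same character, so they are
isomorphic. Now use (a).
\end{proof}

\section{Cell modules}\label{s:cell}\noindent
From here to the end of \S\ref{s:presentation}, $\Bbbk$ is an arbitrary
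commutative ring and $V$ is split. For each $\lambda\in\Lambda_k$, choose a
$\lambda$-summand $T^\lambda$ and an idempotent $e_\lambda\in\ZZ_k$ with image
$T^\lambda$. Our statements hold for any such choice. By \eqref{e:Ext}, all
filtration factors of $T^\lambda$ are indexed by elements of $\Lambda_k$. The
module $T^\lambda$ has $\Delta(\lambda)$ as a submodule and $\nabla(\lambda)$
as a quotient.

Let $\F_k$ be the class of modules filtered by the $\nabla(\lambda)$ with
$\lambda\in\Lambda_k$. Comparing characters shows that
$\F_a\otimes\F_b\subseteq\F_{a+b}$. For $M\in\F_k$, put
\[
h(M)=\Hom_\UU(V^{\otimes k},M).
\]
This is a right $\ZZ_k$-module, and $h$ preserves short exact sequences in
$\F_k$. The right and left \emph{cell modules} are
\[
C(\lambda)=h(\nabla(\lambda)),\qquad
C'(\lambda)=\Hom_\UU(\Delta(\lambda),V^{\otimes k}).
\]
Both are free of rank $m_\lambda=(V^{\otimes k}:\Delta(\lambda))$. By
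\eqref{e:Ext}, $\ZZ_k$ is free of rank $\sum_{\lambda\in\Lambda_k}m_\lambda^2$.

\begin{lem}\label{l:cover}
For $M\in\F_k$ there is an exact sequence $0\to M'\to Y\to M\to0$, where
$M'\in\F_k$ and $Y$ is the direct sum of one copy of $T^\mu$ for each factor
$\nabla(\mu)$ of $M$. Dually, a module filtered by Weyl modules $\Delta(\mu)$
with $\mu\in\Lambda_k$ embeds in the direct sum of the corresponding $T^\mu$.
\end{lem}

\begin{proof}
If $M=\nabla(\mu)$, take $Y=T^\mu$. The general case follows by induction on
the length of the filtration, since \eqref{e:Ext} lets us lift maps from
$T^\mu$ along surjections with kernel in $\F_k$. The dual statement is
proved in the same way.
\end{proof}

For $\lambda\in\Lambda_k$, let $I_\lambda$ (resp., $I^-_\lambda$) be the ideal
of elements of $\ZZ_k$ that kill all weight spaces of weight $\succ\lambda$
(resp., $\succeq\lambda$). Then $I_\lambda^-=I_{\lambda'}$ if $\lambda'$
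immediately precedes $\lambda$ in $\Lambda_k$, so these ideals form a chain
from $0$ to $\ZZ_k$. This is the cell filtration of \cite{AST}. Our
hypothesis makes each of its layers idempotent.

\begin{thm}\label{t:qh}
Let $\lambda\in\Lambda_k$. Then:
\begin{enumerate}
\item $I_\lambda=\sum_{\mu\preceq\lambda}\ZZ_ke_\mu\ZZ_k$, where $\mu$ runs
over $\Lambda_k$.
\item $e_\lambda\ZZ_k/e_\lambda I^-_\lambda\cong C(\lambda)$ and
$\ZZ_ke_\lambda/I_\lambda^-e_\lambda\cong C'(\lambda)$.
\item Multiplication induces an isomorphism
$C'(\lambda)\otimes C(\lambda)\to I_\lambda/I_\lambda^-$, and
$e_\lambda(\ZZ_k/I_\lambda^-)e_\lambda\cong\Bbbk$.
\end{enumerate}
Hence $\ZZ_k$ is split quasi-hereditary in the sense of \cite{CPS}.
\end{thm}

\begin{proof}
(a) Clearly $e_\mu\in I_\lambda$ for $\mu\preceq\lambda$. Conversely, by
\eqref{e:top}, any $z\in I_\lambda$ has image in
$M=(V^{\otimes k})_{\preceq\lambda}$. By \eqref{e:Ext}, $z$ lifts to the module
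$Y$ of Lemma~\ref{l:cover}, so it lies in the right hand side.

(b) The map $e_\lambda\ZZ_k=h(T^\lambda)\to h(\nabla(\lambda))$ is surjective.
By \eqref{e:top}, its kernel consists of the maps that vanish in weight
$\lambda$. As $T^\lambda$ has no weight $\succ\lambda$, this kernel is
$e_\lambda I^-_\lambda$. The second isomorphism is dual.

(c) By (a) and (b), the multiplication maps are surjective. They therefore
provide a spanning set of $\ZZ_k$ with $\sum m_\lambda^2$ elements. Since
$\ZZ_k$ is free of that rank, the spanning set is a basis, and each map is
injective. Finally,
$C(\lambda)e_\lambda=\Hom(T^\lambda,\nabla(\lambda))\cong\Bbbk$.
\end{proof}

We write $p_\lambda\in C(\lambda)$ for the class of $e_\lambda$. It generates
$C(\lambda)$, and $p_\lambda e_\lambda=p_\lambda$.

\section{Schur--Weyl duality}\label{s:SWD}\noindent
We now determine the centralizer of $\ZZ_k$. The set $\Lambda_k$ need not be
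saturated for this.

\begin{thm}\label{t:SWD}
Suppose that $V$ is split. For every $k$, the natural map
\[
\UU\to\End_{\ZZ_k}(V^{\otimes k})
\]
is surjective. Its image is a free $\Bbbk$-module of rank
$\sum_{\lambda\in\Lambda_k}(\rank\Delta(\lambda))^2$.
\end{thm}

\begin{proof}
Put $S=\End_{\ZZ_k}(V^{\otimes k})$. Each element of $S$ preserves every
$T^\lambda$ and commutes with every homomorphism $T^\mu\to T^\lambda$. Let
$S_\lambda$ be the set of elements of $S$ that kill all $T^\mu$ with
$\mu\prec\lambda$. If $\lambda$ is the least element of $\Lambda_k$ then
$S_\lambda=S$. An element of $S$ that kills every $T^\mu$ is zero, by
Theorem~\ref{t:qh}(a).

Let $\varphi\in S_\lambda$. By Lemma~\ref{l:cover}, the kernel of
$T^\lambda\to\nabla(\lambda)$ is a sum of images of modules $T^\mu$ with
$\mu\prec\lambda$. So $\varphi$ kills this kernel. By the dual statement,
$\Delta(\lambda)$ is the intersection of the kernels of some homomorphisms
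$T^\lambda\to T^\mu$ with $\mu\prec\lambda$. So
$\varphi(T^\lambda)\subseteq\Delta(\lambda)$. Thus restriction to $T^\lambda$
defines a map
\begin{equation}\label{e:restrict}
S_\lambda\to\Hom_\Bbbk(\nabla(\lambda),\Delta(\lambda))
=\Delta(\lambda)\otimes\nabla(\lambda)^*,
\end{equation}
whose kernel is the next term in the filtration of $S$ by the $S_\lambda$.

For $a,b\in\UU$, the operator $a1_\lambda b$ lies in $S_\lambda$, because
$\lambda$ is not a weight of $T^\mu$ when $\mu\prec\lambda$. Its image under
\eqref{e:restrict} is $av_\lambda\otimes\xi_b$, where
$\xi_b(x)=1_\lambda bx\in\nabla(\lambda)_\lambda=\Bbbk$. The vectors
$av_\lambda$ span $\Delta(\lambda)$. The functionals $\xi_b$ span
$\nabla(\lambda)^*$, since $\nabla(\lambda)^\sharp=\Delta(\lambda)$ is generated
by $v_\lambda$. Hence the image of $\UU$ in $S_\lambda$ maps onto the right
hand side of \eqref{e:restrict}, for every $\lambda$. Both assertions
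follow.
\end{proof}

\section{Restriction of cell modules}\label{s:restriction}\noindent
The aim of this section is to present a cell module of large degree in
terms of cell modules of smaller degree. For a right $\ZZ_a$-module $A$ and
a right $\ZZ_b$-module $B$, put
\[
A\circ B=(A\otimes B)\otimes_{\ZZ_a\otimes\ZZ_b}\ZZ_{a+b}.
\]
This product is associative, and right exact in each variable.

\begin{lem}\label{l:product}
If $M\in\F_a$ and $M'\in\F_b$, the natural map
$h(M)\circ h(M')\to h(M\otimes M')$ is an isomorphism.
\end{lem}

\begin{proof}
This is clear for $M=V^{\otimes a}$ and $M'=V^{\otimes b}$, and hence for direct
sums of their summands. Two applications of Lemma~\ref{l:cover} give an
exact sequence $Y_1\to Y_0\to M\to0$, where $Y_0,Y_1$ are such sums and the
kernels lie in $\F_a$. Both $h(-)\circ h(M')$ and $h(-\otimes M')$ preserve its
exactness. So the result for $Y_0$ and $Y_1$ implies the result for $M$. The
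same argument applies to $M'$.
\end{proof}

The Cartan product gives an associative multiplication
\[
C(\mu)\otimes C(\nu)\to C(\mu+\nu),\qquad c\otimes c'\mapsto c\cdot c',
\]
which is linear over $\ZZ_{|\mu|}\otimes\ZZ_{|\nu|}$. For $1\le u<|\lambda|$,
let $C_u(\lambda)$ denote $C(\lambda)$ regarded as a module for
$\ZZ_{|\lambda|-u}\otimes1$. It carries a commuting action of $\ZZ_u$ on the
last $u$ tensor factors.

Regard each weight $\eta$ of $W=V^{\otimes u}$ as an element of degree $u$ in
$X\times\Z$. With $M(\kappa,\eta)$ as in Lemma~\ref{l:PRV}, define a function
on $\Lambda$ by
\[
r_\eta(\lambda)=
\begin{cases}
\rank M(\lambda-\eta,\eta)&\text{if }\lambda-\eta\in\Lambda,\\
0&\text{otherwise.}
\end{cases}
\]
It depends only on the character of $V$. By Lemma~\ref{l:PRV}, it is bounded
by $\rank W_\eta$, and it is \emph{increasing} in the sense that
$r_\eta(\lambda+\mu)\ge r_\eta(\lambda)$ for all $\mu\in\Lambda$.

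Fix $w\ge1$. We say that $\gamma\in\Gamma$ is \emph{$w$-stable} for
$\lambda\in\Lambda$ if:
\begin{enumerate}\renewcommand{\labelenumi}{(S\arabic{enumi})}
\item $\lambda-2\gamma$ lies in $\Lambda$ and has degree greater than $w$.
\item $r_\eta(\lambda-2\gamma)=r_\eta(\lambda)$ for all weights $\eta$ of $V$
and of $V^{\otimes w}$.
\item If $\gamma'\in\Gamma$ and $\lambda-\gamma'\in\Lambda$, then
$\lambda-2\gamma-\gamma'\in\Lambda$.
\end{enumerate}
The next proof uses Dickson's lemma in the manner familiar from
representation stability; compare \cite{SS}.

\begin{lem}\label{l:stable}
All but finitely many $\lambda\in\Lambda$ have a $w$-stable generator.
\end{lem}

\begin{proof}
Let $s(\lambda)$ be the vector whose entries are the numbers
$r_\eta(\lambda)$ in (S2), along with the truth values ($0$ or $1$) of the
statements $\lambda-\gamma'\in\Lambda$ for $\gamma'\in\Gamma$. Then $s$ is
increasing and takes finitely many values. Pull it back along the
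surjection $\N^\Gamma\to\Lambda$. By Dickson's lemma, each level set of $s$
has finitely many minimal elements. Let $b$ bound the coordinates of all of
these minimal elements.

Suppose that $n\in\N^\Gamma$ has a coordinate $n_\gamma\ge b+2$. Choose a
minimal element $n^0\le n$ of the level set containing $n$. Then
$n^0\le n-2\varepsilon_\gamma\le n$, so $s(n-2\varepsilon_\gamma)=s(n)$. Every
$\lambda$ of sufficiently large degree has a preimage $n$ with such a
coordinate, and then $\gamma$ satisfies (S1)--(S3).
\end{proof}

\begin{prop}\label{p:restriction}
Suppose that $\gamma$ is $w$-stable for $\lambda\in\Lambda_k$, and let $u=1$ or
$u=w$. Then multiplication gives an exact sequence of right
$\ZZ_{k-u}\otimes\ZZ_u$-modules
\begin{equation}\label{e:complex}
h(K(\gamma,\gamma))\circ C_u(\lambda-2\gamma)\to
C(\gamma)\circ C_u(\lambda-\gamma)\to C_u(\lambda)\to0 .
\end{equation}
\end{prop}

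The first map is defined by the inclusion
$h(K(\gamma,\gamma))\subset C(\gamma)\circ C(\gamma)$ of Lemma~\ref{l:product},
followed by multiplication of the last two factors. By associativity,
\eqref{e:complex} is a complex.

\begin{proof}
We filter the complex so that each layer comes from Lemma~\ref{l:Plucker}.
Put $W=V^{\otimes u}$. For $\nu\in\Lambda$ of degree $n+u$, with $n\ge1$, put
$T=V^{\otimes n}$, so that $C_u(\nu)=\Hom(T\otimes W,\nabla(\nu))$. For
$\eta\in X$, write $\kappa=\nu-\eta$ and set
\[
F_\eta(\nu)=\{f\in C_u(\nu)\mid f\text{ vanishes on }T^{\succ\kappa}\otimes W\}.
\]
As $\eta$ varies, these $\ZZ_n$-submodules form a finite filtration of
$C_u(\nu)$. By \eqref{e:Ext}, the layer at $\eta$ is
\[
\Hom\big((T^{\succeq\kappa}/T^{\succ\kappa})\otimes W,\nabla(\nu)\big).
\]
This is zero unless $\kappa\in\Lambda_n$. If $\kappa\in\Lambda_n$, then
$T^{\succeq\kappa}/T^{\succ\kappa}\cong\Delta(\kappa)\otimes L$, where
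$L=(T/T^{\succ\kappa})_\kappa$, and $C(\kappa)\cong L^*$ by \eqref{e:Ext}. So the
layer is
\begin{equation}\label{e:layer}
C(\kappa)\otimes M(\kappa,\eta)\subseteq(T_\kappa)^*\otimes(W_\eta)^*.
\end{equation}
The element of \eqref{e:layer} corresponding to $f\in F_\eta(\nu)$ is simply
the restriction of $f$ to $T_\kappa\otimes W_\eta$. We call this restriction
the \emph{symbol} of $f$. The layer is nonzero exactly when $\eta$ is a
weight of $W$ and $r_\eta(\nu)>0$.

Now let $c\in C(\gamma)$ and $f\in F_\eta(\nu)$, and put
$T'=V^{\otimes|\gamma|}$. The map $c\cdot f$ factors through
\[
(T'/T'^{\succ\gamma})\otimes(T/T^{\succ\kappa})\otimes W.
\]
All weights of the product of the first two factors are
$\preceq\gamma+\kappa$, and the weight $\gamma+\kappa$ arises only from the
pair $(\gamma,\kappa)$. Hence $c\cdot f\in F_\eta(\gamma+\nu)$, and its symbol is
the tensor product of $c|_{T'_\gamma}$ with the symbol of $f$. In other words,
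multiplication acts on the layers \eqref{e:layer} as the tensor product of
the multiplication $C(\gamma)\otimes C(\kappa)\to C(\gamma+\kappa)$ with the
inclusion $M(\kappa,\eta)\subseteq M(\gamma+\kappa,\eta)$.

Apply this to $\nu=\lambda-2\gamma$ and $\nu=\lambda-\gamma$. By (S2) and
monotonicity, $r_\eta$ has the same value at $\lambda-2\gamma$,
$\lambda-\gamma$ and $\lambda$. So the three layers at $\eta$ are either all
zero or all nonzero. In the second case, $\mu=\lambda-2\gamma-\eta$ lies in
$\Lambda$, and by Lemma~\ref{l:PRV} the three multiplicity spaces are equal to
one free module $M$. By Lemma~\ref{l:product}, the complex \eqref{e:complex}
formed from these layers is the tensor product of $M$ with
\[
h\big(K(\gamma,\gamma)\otimes\nabla(\mu)\big)\to
h\big(\nabla(\gamma)\otimes\nabla(\gamma+\mu)\big)\to
h\big(\nabla(2\gamma+\mu)\big)\to0.
\]
This is exact, by Lemma~\ref{l:Plucker} and \eqref{e:Ext}.

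It remains to pass from the layers to the whole complex. Each step of the
filtration gives complexes $A'\to A\to A''\to0$ of the form
\eqref{e:complex}, with terms numbered $2,1,0$ from the left. This sequence
is termwise exact, because $\circ$ is right exact, and $A'_0\to A_0$ is
injective. Suppose that $A'$ and $A''$ are exact. Then $A_1\to A_0$ is
surjective. A cycle in $A_1$ is, modulo a boundary, the image of an element
of $A'_1$. That element is a cycle since $A'_0\to A_0$ is injective, so it is
a boundary. Thus $A$ is exact, and the result follows by induction.
\end{proof}

\section{Generators and relations}\label{s:presentation}\noindent
Fix $m\ge1$. Let $\QQ_k^{(m)}$ be the $\Bbbk$-algebra generated by symbols
$x_A$, where $A$ is an interval in $\{1,\dots,k\}$ with $1\le|A|\le m$ and
$x\in\ZZ_{|A|}$, subject to the following relations:
\begin{enumerate}\renewcommand{\labelenumi}{(R\arabic{enumi})}
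\item For each $A$, the map $x\mapsto x_A$ is a homomorphism of unital
algebras.
\item If $A\subseteq B$, then $x_A=(1\otimes x\otimes1)_B$, with the identity
factors in the positions $B\setminus A$.
\item If $A\cap B=\emptyset$, then $x_Ay_B=y_Bx_A$.
\end{enumerate}
Each $\ZZ_j$ is free of finite rank. So, up to translation, finitely many
generators and finitely many relations (R1), (R2) suffice, independently of
$k$. Letting $x_A$ act as $x$ in the tensor positions $A$ defines a
homomorphism $\QQ^{(m)}_k\to\ZZ_k$.

\begin{thm}\label{t:presentation}
Suppose that $V$ is split. There is an integer $m$, depending only on the
root datum and the character of $V$, such that $\QQ_k^{(m)}\to\ZZ_k$ is an
isomorphism for all $k\ge1$.
\end{thm}

We prove this by comparing $\ZZ_k$ with the algebra glued from its subalgebras
$\ZZ_a\otimes\ZZ_b$. For $k\ge2$, let $\PP_k$ be the universal algebra
with unital homomorphisms
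\[
\iota_{a,b}:\ZZ_a\otimes\ZZ_b\to\PP_k\qquad(a,b\ge1,\ a+b=k)
\]
such that $\iota_{a+b,c}$ and $\iota_{a,b+c}$ agree on
$\ZZ_a\otimes\ZZ_b\otimes\ZZ_c$ whenever $a,b,c\ge1$ and $a+b+c=k$. We often
omit the subscripts. Let $\pi:\PP_k\to\ZZ_k$ be the natural map.

For $\lambda\in\Lambda_k$, let $J_\lambda$ (resp., $J^-_\lambda$) be the ideal
of $\PP_k$ generated by the elements $\iota(e_\mu\otimes e_\nu)$, where
$\mu,\nu\in\Lambda$ are nonzero, $|\mu|+|\nu|=k$, and $\mu+\nu\preceq\lambda$
(resp., $\mu+\nu\prec\lambda$). By Theorem~\ref{t:qh}(a), these ideals form a
chain from $0$ to $\PP_k$. Clearly $\pi(J^-_\lambda)\subseteq I^-_\lambda$.

\begin{lem}\label{l:idempotent}
Suppose that $\gamma$ is $w$-stable for $\lambda\in\Lambda_k$, and put
$f_\lambda=\iota(e_\gamma\otimes e_{\lambda-\gamma})$. Then
$J_\lambda=\PP_kf_\lambda\PP_k+J^-_\lambda$.
\end{lem}

\begin{proof}
For pairs of nonzero elements of $\Lambda$ with sum $\lambda$, write
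$(\mu,\nu)\sim(\mu',\nu')$ if the corresponding idempotents generate the same
ideal modulo $J^-_\lambda$. Suppose that $\lambda=\alpha+\beta+\delta$ with
$\alpha,\beta,\delta\in\Lambda$ nonzero. The images of $e_\alpha\otimes e_\beta$
and $e_{\alpha+\beta}$ are both $(\alpha+\beta)$-summands. By
Theorem~\ref{t:qh}(a), these idempotents generate the same ideal modulo the
ideal generated by the $e_\mu$ with $\mu\prec\alpha+\beta$. The same applies
to $e_\beta\otimes e_\delta$ and $e_{\beta+\delta}$. Comparing with
$\iota(e_\alpha\otimes e_\beta\otimes e_\delta)$, we find that
\[
(\alpha+\beta,\delta)\sim(\alpha,\beta+\delta).
\]
Given any pair $(\mu,\nu)$, choose $\gamma'\in\Gamma$ with
$\mu-\gamma'\in\Lambda$. By (S3), $\lambda-\gamma-\gamma'$ is a nonzero element
of $\Lambda$. Hence
\[
(\mu,\nu)\sim(\gamma',\lambda-\gamma')
\sim(\gamma+\gamma',\lambda-\gamma-\gamma')\sim(\gamma,\lambda-\gamma).
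\qedhere
\]
\end{proof}

In the situation of the lemma, define
\[
L(\lambda)=f_\lambda\PP_k/f_\lambda J^-_\lambda,\qquad
L'(\lambda)=\PP_kf_\lambda/J^-_\lambda f_\lambda .
\]
Both are annihilated by $J^-_\lambda$, and multiplication gives a surjection
\begin{equation}\label{e:span}
L'(\lambda)\otimes L(\lambda)\to J_\lambda/J^-_\lambda.
\end{equation}
We may take $e_\lambda=\pi(f_\lambda)$. Then $\pi$ induces maps
$L(\lambda)\to C(\lambda)$ and $L'(\lambda)\to C'(\lambda)$. By
Theorem~\ref{t:qh}(a),(b), there is also a well defined map
\[
\phi:C(\gamma)\otimes C(\lambda-\gamma)\to L(\lambda),\qquad
p_\gamma x\otimes p_{\lambda-\gamma}y\mapsto f_\lambda\,\iota(x\otimes y),
\]
which is linear over $\ZZ_{|\gamma|}\otimes\ZZ_{k-|\gamma|}$. If we normalize
$p_\lambda=p_\gamma\cdot p_{\lambda-\gamma}$, the composite of $\phi$ with
$L(\lambda)\to C(\lambda)$ is multiplication.

Replacing $V$ by $V^\sharp$ replaces all of our algebras by their opposites
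and does not affect stability. So each statement below about $L(\lambda)$ and
$C(\lambda)$ has a counterpart for $L'(\lambda)$ and $C'(\lambda)$.

\begin{prop}\label{p:generators}
There is an integer $w\ge1$ such that $\pi:\PP_k\to\ZZ_k$ is surjective for
all $k>w$. Hence every $\ZZ_k$ is generated by operators acting on at most $w$
adjacent tensor factors.
\end{prop}

\begin{proof}
By Lemma~\ref{l:stable}, choose $w$ so that every $\lambda$ of degree $k>w$ has
a $1$-stable generator $\gamma$. By Proposition~\ref{p:restriction} with $u=1$,
the products $C(\gamma)\cdot C(\lambda-\gamma)$ generate $C(\lambda)$ over
$\ZZ_{k-1}\otimes1$. So $L(\lambda)\to C(\lambda)$ is surjective, and likewise
$L'(\lambda)\to C'(\lambda)$. Theorem~\ref{t:qh}(c) now gives
$I_\lambda\subseteq\pi(\PP_k)+I^-_\lambda$ for all $\lambda\in\Lambda_k$, so $\pi$
is surjective. The last assertion follows by induction on $k$.
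\end{proof}

\begin{prop}\label{p:relations}
For all sufficiently large $k$, the map $\pi:\PP_k\to\ZZ_k$ is an isomorphism.
\end{prop}

\begin{proof}
Fix $w$ as in Proposition~\ref{p:generators}. Let $k>w$ be so large that each
$\lambda\in\Lambda_k$ has a $w$-stable generator $\gamma$, and use it to define
$L(\lambda)$ and $\phi$.

We first note that $\PP_k$ is generated by the images of $\iota_{k-1,1}$ and
$\iota_{k-w,w}$. Indeed, $\ZZ_a\otimes\ZZ_b$ is generated by operators acting on
intervals of length at most $w$ inside one of the two blocks. By the
defining relations of $\PP_k$, the image of such an operator lies in the
image of $\iota_{k-1,1}$ if the interval does not contain $k$, and in the image
of $\iota_{k-w,w}$ if it does.

Next, fix $\lambda$ and put $g=|\gamma|$. Let $u=1$ or $u=w$. Then $\phi$
extends to a $\ZZ_{k-u}\otimes\ZZ_u$-linear map
\[
\phi_u:C(\gamma)\circ C_u(\lambda-\gamma)\to L(\lambda).
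\]
We claim that $\phi_u$ kills the image of the first map in \eqref{e:complex}.
The map $c\otimes c'\otimes c''\mapsto\phi(c\otimes(c'\cdot c''))$ extends to a
$\ZZ_{2g}\otimes\ZZ_{k-2g}$-linear map
\[
\psi:\big(C(\gamma)\circ C(\gamma)\big)\otimes C(\lambda-2\gamma)\to L(\lambda).
\]
By Lemma~\ref{l:cover}, $h(K(\gamma,\gamma))$ is generated by elements $y$ with
$y=ye_\mu$ for some $\mu\prec2\gamma$ in $\Lambda_{2g}$. For such $y$,
\[
\psi(y\otimes p_{\lambda-2\gamma})
=\psi(y\otimes p_{\lambda-2\gamma})\,\iota(e_\mu\otimes e_{\lambda-2\gamma})=0,
\]
since $J^-_\lambda$ annihilates $L(\lambda)$. So $\psi$ vanishes on
$h(K(\gamma,\gamma))\otimes C(\lambda-2\gamma)$. The composite of $\phi_u$ with
the first map in \eqref{e:complex} is the $\ZZ_{k-u}$-linear extension of this
restriction of $\psi$, which proves the claim.

By Proposition~\ref{p:restriction}, $\phi_u$ therefore descends to a
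$\ZZ_{k-u}\otimes\ZZ_u$-linear map
\[
\Phi_u:C(\lambda)\to L(\lambda),\qquad\Phi_u(c\cdot c')=\phi(c\otimes c').
\]
Both $\Phi_1$ and $\Phi_w$ are linear over $\ZZ_{k-w}\otimes1$. They agree on
$C(\gamma)\cdot C(\lambda-\gamma)$, which generates $C(\lambda)$ over that
algebra. Hence $\Phi_1=\Phi_w$, and this map is linear over the images of both
$\iota_{k-1,1}$ and $\iota_{k-w,w}$. So it is $\PP_k$-linear. Its image contains
the generator $f_\lambda$, so it is surjective.

Thus $L(\lambda)$ is spanned over $\Bbbk$ by $m_\lambda$ elements, and so is
$L'(\lambda)$. By \eqref{e:span}, $\PP_k$ is spanned by $\sum m_\lambda^2$
elements. It maps onto $\ZZ_k$, which is free of that rank, so $\pi$ is an
isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:presentation}]
Choose $m$ so that $\PP_k\cong\ZZ_k$ for all $k>m$. The bounds in the last two
proofs come from Lemma~\ref{l:stable}, so $m$ depends only on the root datum
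and the character of $V$. Write $\QQ_k=\QQ_k^{(m)}$. If $k\le m$ then
$\QQ_k\cong\ZZ_k$, by (R1) and (R2).

Let $k>m$, and assume the result in smaller degrees. By (R3), there are
homomorphisms $\ZZ_a\otimes\ZZ_b=\QQ_a\otimes\QQ_b\to\QQ_k$ for $a+b=k$. They
satisfy the defining relations of $\PP_k$, so they induce a homomorphism
$\PP_k\to\QQ_k$. It is surjective, as every interval of length at most $m$
omits either $1$ or $k$. Its composite with $\QQ_k\to\ZZ_k$ is the isomorphism
$\pi$. Hence $\QQ_k\cong\ZZ_k$.
\end{proof}

\begin{rmk}
Let $V$ be a direct sum of Weyl modules, with $N$ as in Theorem~\ref{t:N}. The
theorem applies over the ring $\Z[v,v^{-1}][1/[N]!]$, and the formation of
$\ZZ_k$ commutes with base change. So a single list of generators and
relations serves for every $\Bbbk$ and $q$ for which $[N]!$ is invertible.
\end{rmk}

\section{Examples}\label{s:examples}

\subsection{The Motzkin and partial Temperley--Lieb algebras}
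Let $V$ be the direct sum of the trivial and natural modules in rank one.
For $\fraksl_2$ we have $\Lambda_k=\{0,1,\dots,k\}$, so $\Gamma$ consists of the
two elements of degree one. Thus $V$ is split over every ring.

For $\gl_2$, the set $\Lambda_k$ consists of the partitions of size at most $k$
with at most two parts \cite{DG}. Now $\Gamma$ has a third element, the
partition $(1,1)$ in degree two. The determinant module is a summand of
$V\otimes V$ exactly when $q+q^{-1}$ is invertible, so this is the condition
for $V$ to be split. The difference between the two centralizers found in
\cite{DG} thus appears as one extra generator of the Bratteli monoid. It
is noted in \cite{DG} that the duality holds for this module at every root
of unity. So being split is sufficient for Schur--Weyl duality, but it is
not necessary.

\subsection{A failure of Schur--Weyl duality}
It is not enough for $V$ to be a simple tilting module. Take
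$\mathrm{SL}_3$ over a field of characteristic $5$, with $q=1$, and write
weights in the basis of fundamental weights. Let $V=\Delta(3,0)$, the
symmetric cube of the natural module. It is simple, hence tilting. In
$V\otimes V=S^2V\oplus\bigwedge^2V$, the first summand has Weyl factors
$(6,0)$, $(2,2)$ and the second has Weyl factors $(4,1)$, $(0,3)$. By
\eqref{e:Ext}, $\ZZ_2=\End(S^2V)\times\End(\bigwedge^2V)$.

The composition factors of $\Delta(6,0)$ have dimensions $9$ and $19$, and
those of $\Delta(2,2)$ have dimensions $19$ and $8$. So $S^2V$ is
indecomposable, and $\End(S^2V)=\Bbbk[x]/(x^2)$, where $x$ is the composite
\[
S^2V\to\Delta(2,2)\to\nabla(2,2)\to S^2V.
\]
This map has rank $19$. The centralizer of $x$ acts irreducibly on the
$17$-dimensional space $\ker x/\operatorname{im}x$. As a $\UU$-module, that
space has composition factors of dimensions $9$ and $8$. Hence
$\UU\to\End_{\ZZ_2}(V\otimes V)$ is not surjective.

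\appendix
\section{A simplicity criterion for Weyl modules}\label{a:Weyl}\noindent
The following criterion is well known over fields. We include the short
deduction of the version for rings that was used in Theorem~\ref{t:N}.

\begin{prop}\label{p:Weyl}
Let $\lambda\in X^+$, and suppose that
$N\ge3\langle\lambda+\rho,\alpha^\vee\rangle$ for all positive roots $\alpha$.
If $[N]!$ is invertible in $\Bbbk$, then the canonical map
$\Delta(\lambda)\to\nabla(\lambda)$ is an isomorphism.
\end{prop}

\begin{proof}
Over $\Z[v,v^{-1}]$, let $D$ be the determinant of this map with respect to
the canonical basis and its dual. The canonical basis is almost
orthonormal \cite[19.3.3]{Lusztig}, so $D\in1+v^{-1}\Z[v^{-1}]$.

A nonzero complex number $q$ is a root of $D$ only if $\Delta(\lambda)$ is not
simple over $\C$ at that value of $q$. It is simple if $q$ is not a root of
unity \cite[\S9]{APW}, and if $q=\pm1$ \cite[33.2]{Lusztig}. By the strong
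linkage principle \cite{Andersen}, it is also simple if $q^2$ has finite order
$\ell\ge N$, since $\lambda$ then lies in the closure of the lowest alcove.
Hence, up to a unit, $D$ is a product of cyclotomic polynomials, each of
which divides $[\ell]$ for some $2\le\ell<N$. So the image of $D$ in $\Bbbk$ is
invertible.
\end{proof}

\begin{thebibliography}{CKM}

\bibitem[An]{Andersen} H.~H. Andersen, \emph{The strong linkage principle for
quantum groups at roots of 1}, J. Algebra \textbf{260} (2003).

\bibitem[ALZ]{ALZ} H.~H. Andersen, G.~I. Lehrer, and R.~B. Zhang,
\emph{Cellularity of certain quantum endomorphism algebras}, Pacific J. Math.
\textbf{279} (2015).

\bibitem[APW]{APW} H.~H. Andersen, P.~Polo, and K.~Wen, \emph{Representations
of quantum algebras}, Invent. Math. \textbf{104} (1991).

\bibitem[AST]{AST} H.~H. Andersen, C.~Stroppel, and D.~Tubbenhauer,
\emph{Cellular structures using $\UU_q$-tilting modules}, Pacific J. Math.
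\textbf{292} (2018).

\bibitem[BH]{BH} G.~Benkart and T.~Halverson, \emph{Motzkin algebras},
European J. Combin. \textbf{36} (2014).

\bibitem[CKM]{CKM} S.~Cautis, J.~Kamnitzer, and S.~Morrison, \emph{Webs and
quantum skew Howe duality}, Math. Ann. \textbf{360} (2014).

\bibitem[CPS]{CPS} E.~Cline, B.~Parshall, and L.~Scott, \emph{Integral and
graded quasi-hereditary algebras, I}, J. Algebra \textbf{131} (1990).

\bibitem[DG]{DG} S.~Doty and A.~Giaquinto, \emph{The partial Temperley--Lieb
algebra and its representations}, arXiv preprint (2022).

\bibitem[DH]{DH} S.~Doty and J.~Hu, \emph{Schur--Weyl duality for orthogonal
groups}, Proc. London Math. Soc. \textbf{98} (2009).

\bibitem[DPS]{DPS} J.~Du, B.~Parshall, and L.~Scott, \emph{Quantum Weyl
reciprocity and tilting modules}, Comm. Math. Phys. \textbf{195} (1998).

\bibitem[El]{Elias} B.~Elias, \emph{Light ladders and clasp conjectures},
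arXiv:1510.06840.

\bibitem[Gr]{Grosshans} F.~D. Grosshans, \emph{Algebraic homogeneous spaces
and invariant theory}, Lecture Notes in Math. 1673, Springer, 1997.

\bibitem[HLP]{HLP} K.~Hatch, M.~Ly, and E.~Posner, \emph{Presentation of the
Motzkin monoid}, arXiv:1301.4518.

\bibitem[HX]{HX} J.~Hu and Z.~Xiao, \emph{Tilting modules, dominant dimensions
and Brauer--Schur--Weyl duality}, arXiv:2005.02306.

\bibitem[Ji]{Jimbo} M.~Jimbo, \emph{A $q$-analogue of $U(\gl(N+1))$, Hecke
algebra, and the Yang--Baxter equation}, Lett. Math. Phys. \textbf{11} (1986).

\bibitem[KSX]{KSX} S.~K\"onig, I.~H. Slung{\aa}rd, and C.~Xi, \emph{Double
centralizer properties, dominant dimension, and tilting modules}, J. Algebra
\textbf{240} (2001).

\bibitem[Ku]{Kup} G.~Kuperberg, \emph{Spiders for rank 2 Lie algebras}, Comm.
Math. Phys. \textbf{180} (1996).

\bibitem[LZ1]{LZ1} G.~I. Lehrer and R.~B. Zhang, \emph{Strongly multiplicity
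free modules for Lie algebras and quantum groups}, J. Algebra \textbf{306}
(2006).

\bibitem[LZ2]{LZ2} G.~I. Lehrer and R.~B. Zhang, \emph{On endomorphisms of
quantum tensor space}, Lett. Math. Phys. \textbf{86} (2008).

\bibitem[Lu]{Lusztig} G.~Lusztig, \emph{Introduction to quantum groups},
Progress in Math. 110, Birkh\"auser, 1993.

\bibitem[PRV]{PRV} K.~R. Parthasarathy, R.~Ranga Rao, and V.~S. Varadarajan,
\emph{Representations of complex semi-simple Lie groups and Lie algebras},
Ann. of Math. \textbf{85} (1967).

\bibitem[SS]{SS} S.~V. Sam and A.~Snowden, \emph{Gr\"obner methods for
representations of combinatorial categories}, J. Amer. Math. Soc. \textbf{30}
(2017).

\bibitem[We]{Wenzl} H.~Wenzl, \emph{On centralizer algebras for spin
representations}, Comm. Math. Phys. \textbf{314} (2012).

\end{thebibliography}
\end{document}
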